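\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\udhl}{\mathrm{UDHL}}
\newcommand{\bdhl}{\mathrm{BDHL}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cat}{{}^{\smallfrown}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Exponential bounds for density Halpern--L\"auchli]{Exponential bounds for the density Halpern--L\"{a}uchli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the density Halpern--L\"{a}uchli Theorem. Let $T_1,\dots,T_d$ be homogeneous trees and let $\beta$ be the
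product of their branching numbers. We show that a subset of their level product which has density at least $\ee$ on
$O\big(\beta^k\ee^{-1}\log(2/\ee)\big)$ levels contains the level product of strong subtrees of height $k$. The previous bounds were of
Ackermann type in $d$. In the infinite theorem, the subtrees can be chosen to meet $(1-o(1))\log_\beta N$ of the first $N$ dense levels, for
infinitely many $N$.

Our subtrees are concatenations of blocks of words. For such subtrees the order $\beta^k$ and the rate $\log_\beta N$ are optimal. For
arbitrary strong subtrees the dependence on $\ee$ is optimal, and exponential growth in $k$ is necessary whenever $d\geq 2$. We also obtain
a density version of Laver's theorem on products of infinitely many trees.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Statement of the problem and the main results}

A density theorem in Ramsey Theory says that a large set contains a prescribed configuration. It leaves open how much room the configuration
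needs, and the known upper and lower bounds are often very far apart. This paper studies that question for the density version of the
Halpern--L\"{a}uchli Theorem \cite{HL}.

For $b\geq 2$ let $b^{<\nn}$ be the tree of finite words over $\{0,\dots,b-1\}$, ordered by end-extension. Up to isomorphism these are the
\textit{homogeneous} trees. We fix $\bT=(T_1,\dots,T_d)$ with $T_i=b_i^{<\nn}$, and we set
\[ \beta=b_1\cdots b_d \quad\text{and}\quad \lambda=\beta/\max_i b_i. \]
We write $\otimes\bT(n)=T_1(n)\times\dots\times T_d(n)$, where $T_i(n)$ consists of the words of length $n$. The union $\otimes\bT$ of these
sets is the \textit{level product} of $\bT$. For $D\subseteq\otimes\bT$ we put $\dens_n(D)=\beta^{-n}|D\cap\otimes\bT(n)|$.

A subtree $S$ of $T_i$, of finite or infinite height, is \textit{strong} if it has a single root, each of its levels $S(j)$ lies in one level
of $T_i$, and, whenever $S(j)$ is not the last level and $s\in S(j)$, each immediate successor of $s$ in $T_i$ is an initial segment of exactly
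one node of $S(j+1)$. A \textit{vector strong subtree} of $\bT$ is a tuple $\bS=(S_1,\dots,S_d)$ of strong subtrees which occupy the same set
$L(\bS)$ of levels. The sets $\otimes\bS(j)$ and $\otimes\bS$ are defined as for $\bT$.

The following result was conjectured by R. Laver. The case $d=1$ is due to R.~Bicker and B. Voigt \cite{BV}, and the general case to
P. Dodos, V. Kanellopoulos and N. Karagiannis \cite{DKK}.

\begin{thm} \label{t:dkk}
If $D\subseteq\otimes\bT$ and $\limsup_n \dens_n(D)>0$, then there is an infinite vector strong subtree $\bS$ of $\bT$ with
$\otimes\bS\subseteq D$.
\end{thm}

A finite version was proved by P. Dodos, V. Kanellopoulos and K. Tyros \cite{DKT1}. They showed that there is a least integer
$\udhl(b_1,\dots,b_d|k,\ee)$ such that every set which has density at least $\ee$ on that many levels contains the level product of a vector
strong subtree of height $k$. Their upper bounds have an Ackermann-type dependence on $d$. Good estimates were available for a single tree:
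J. Pach, J.~Solymosi and G. Tardos \cite{PST}, following work of H. Furstenberg and B. Weiss \cite{FW}, obtained a bound linear in $k$.

We will find subtrees of a special shape. A \textit{block} over $b$ is a set $\{w_0,\dots,w_{b-1}\}$ of words of a common positive length such
that $w_p$ begins with the letter $p$. A \textit{block subtree} of $b^{<\nn}$ is a subtree whose levels are
\[ \{c\}, \quad c\cat B_0, \quad c\cat B_0\cat B_1, \quad \dots \]
for a word $c$ and a finite or infinite sequence of blocks $B_0,B_1,\dots$. Block subtrees are strong; they are a special case of the uniform
trees of recursion theory \cite{Le}. A \textit{vector block subtree} is a vector strong subtree all of whose coordinates are block subtrees.
We define $\bdhl(b_1,\dots,b_d|k,\ee)$ in the same way as $\udhl(b_1,\dots,b_d|k,\ee)$, with vector block subtrees in place of vector strong
subtrees. That these numbers are finite, and that $\bS$ in Theorem \ref{t:dkk} can be taken to be a vector block subtree, follows from the
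density Carlson--Simpson Theorem \cite{DKT2}. The bounds in \cite{DKT2} are also very large.

Our main result strengthens Theorem \ref{t:dkk} by controlling the level set of $\bS$.

\begin{thm} \label{t:main}
Let $L=\{l_0<l_1<\dots\}$ be an infinite subset of $\nn$, and let $D\subseteq\otimes\bT$ satisfy
\begin{equation} \label{e:large}
\limsup_{N\to\infty}\frac1N\sum_{j<N}\dens_{l_j}(D)>0.
\end{equation}
Then for every $\omega:\nn\to\rr$ with $\omega(N)\to\infty$ there is an infinite vector block subtree $\bS$ of $\bT$ such that
$\otimes\bS\subseteq D$, $L(\bS)\subseteq L$ and
\begin{equation} \label{e:rate}
|L(\bS)\cap\{l_0,\dots,l_{N-1}\}|\geq \log_\beta N-\omega(N) \quad\text{for infinitely many } N.
\end{equation}
\end{thm}

The hypothesis of Theorem \ref{t:dkk} holds exactly when (\ref{e:large}) holds for some $L$. The next result shows that the main term in
(\ref{e:rate}) is best possible, that its order is best possible even for arbitrary strong subtrees when $d\geq2$, and that no rate can be
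guaranteed for all large $N$.

\begin{thm} \label{t:sharp}
For each of the following properties there is a set $D\subseteq\otimes\bT$ which has that property and satisfies $\dens_n(D)\geq 1/2$ for
every $n\in\nn$.
\begin{enumerate}
\item[(a)] If $\bS$ is a vector block subtree with $\otimes\bS\subseteq D$, then $|L(\bS)\cap[0,N)|\leq\log_\beta N+O(1)$ for all $N\geq1$.
\item[(b)] (Here $d\geq 2$.) If $\bS$ is a vector strong subtree with $\otimes\bS\subseteq D$, then
$|L(\bS)\cap[0,N)|\leq\log_\lambda N+O(1)$ for all $N\geq1$.
\item[(c)] (Here $f:\nn\to\rr$ is any given function tending to infinity.) If $\bS$ is an infinite vector strong subtree with
$\otimes\bS\subseteq D$, then $|L(\bS)\cap[0,N)|<f(N)$ for infinitely many $N$.
\end{enumerate}
The implied constants depend only on $b_1,\dots,b_d$.
\end{thm}

The finite counterpart of Theorem \ref{t:main} is the following. Logarithms without a subscript are natural.

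\begin{thm} \label{t:fin}
Let $k\geq 2$ and $0<\ee\leq 1$, and let $L$ be a finite subset of $\nn$ with
\[ |L|\geq 186\,\beta^k\ee^{-1}\log(48/\ee). \]
If $D\subseteq\otimes\bT$ and $\sum_{n\in L}\dens_n(D)\geq\ee|L|$, then there is a vector block subtree $\bS$ of $\bT$ of height $k$ with
$\otimes\bS\subseteq D$ and $L(\bS)\subseteq L$.
\end{thm}

\begin{cor} \label{c:numbers}
There is $c=c(b_1,\dots,b_d)>0$ such that for all $k\geq2$ and $0<\ee\leq1/2$,
\begin{align*}
c\,\frac{\beta^k+k\log(1/\ee)}{\ee} &\leq \bdhl(b_1,\dots,b_d|k,\ee)\leq 187\,\frac{\beta^k\log(48/\ee)}{\ee},\\
c\,\frac{\lambda^k+k\log(1/\ee)}{\ee} &\leq \udhl(b_1,\dots,b_d|k,\ee)\leq \bdhl(b_1,\dots,b_d|k,\ee).
\end{align*}
\end{cor}

Thus, for fixed $\ee$ the numbers $\bdhl$ are $\Theta(\beta^k)$ and, if $d\geq2$, the numbers $\udhl$ are $2^{\Theta(k)}$. For fixed $k$
both are $\Theta(\ee^{-1}\log(1/\ee))$. We do not determine the base of the exponential for $\udhl$; see \S 7.

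Finally, R. Laver \cite{La} extended the Halpern--L\"{a}uchli Theorem to infinitely many trees, with perfect subtrees in place of strong
ones. Our method gives a density version of his theorem. For an infinite sequence of trees, $\dens_n$ denotes the product of the uniform
probability measures on the sets $T_i(n)$, and a subset of the level product is \textit{Borel} if its trace on each $\prod_i T_i(n)$ is Borel.

\begin{thm} \label{t:laver}
Let $T_i=b_i^{<\nn}$ with $b_i\geq2$ for $i=1,2,\dots$, and let $D$ be a Borel subset of the level product of $(T_i)_{i\geq1}$ with
$\limsup_n\dens_n(D)>0$. Then there are integers $n_0<n_1<\dots$ and subtrees $S_i$ of $T_i$ such that
\begin{enumerate}
\item[(a)] $S_i(j)\subseteq T_i(n_j)$ for all $i\geq1$ and $j\in\nn$,
\item[(b)] $S_i(j)$ is a singleton for $j<i$, and $\bigcup_{j\geq i-1}S_i(j)$ is an infinite block subtree of $T_i$, and
\item[(c)] $\prod_{i\geq1}S_i(j)\subseteq D$ for every $j\in\nn$.
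\end{enumerate}
\end{thm}

Two recent papers treat neighbouring problems. S. Shelah \cite{Sh} gives a primitive recursive bound, in the class $\mathcal{E}^5$, for the
density Hales--Jewett Theorem. A. Fish and S. Skinner \cite{FS} find arithmetic branching patterns in products of trees; their patterns need
not be level products of subtrees.

\subsection{Outline of the argument}

The proofs are self-contained. They use neither Theorem \ref{t:dkk} nor the Halpern--L\"{a}uchli Theorem, and there is no induction on $d$.

Let $H$ be a subset of $\otimes\bT(n)$ of density $\delta$. Given a node $t$ of lower level, choose $b_i$ independent random extensions of
its $i$-th coordinate, for each $i$, and let $Z(t)$ be the probability that all $\beta$ resulting tuples lie in $H$. This is a local box norm
of $H$, and its average over a level is at least $\delta^\beta$. The chosen extensions need not separate immediately above $t$. The main
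observation is that $Z$ is a submartingale along a random branch, and that it must grow by a definite factor whenever immediate separation is
unlikely. As $Z\leq1$, this can happen only $O(\beta^2\log(1/\delta))$ times. We stop the branch at its successive visits to $D$, and in this
way we find a single block which extends many nodes of $D$ into $H$. Repeating the step with these nodes in place of $H$ builds the subtree
from the top down. The infinite results follow by a weak compactness argument.

Several ingredients are classical. The lower bound for $Z$ is the convexity argument of P. Erd\H{o}s \cite{Er} for complete partite
hypergraphs. Fixing one block and recursing is the scheme of the cube lemma of E. Szemer\'{e}di \cite{Sz}. Counting the increments of a
bounded monotone quantity is the usual energy increment device. The use of average densities over levels goes back to \cite{FW}, and the
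strategy of deducing an infinite density theorem from a finite one which is uniform in the set of levels is used in \cite{DKT2}.

\subsection{Organization of the paper}

Notation is collected in \S 2, and the local box norms are studied in \S 3. Theorem \ref{t:fin} is proved in \S 4, and Theorems \ref{t:main}
and \ref{t:laver} in \S 5. The examples which give Theorem \ref{t:sharp} and the lower bounds in Corollary \ref{c:numbers} are in \S 6.
In \S 7 we list what remains open.


\section{Background material}

\subsection{Words and vector blocks}

We write $\nn=\{0,1,2,\dots\}$, and positions in a word are numbered from $0$. If $x\in\otimes\bT(n)$ and $m\leq n$, then
$x|m\in\otimes\bT(m)$ is obtained by keeping the first $m$ letters of each coordinate of $x$. Concatenation in $\otimes\bT$ is also performed
coordinatewise, and $A\cat B=\{x\cat y:x\in A,\ y\in B\}$. For $H\subseteq\otimes\bT(n)$ we write $\dens(H)$ instead of $\dens_n(H)$.

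A \textit{vector block} of length $r$ is a set $\bB=B_1\times\dots\times B_d\subseteq\otimes\bT(r)$, where $B_i$ is a block over $b_i$.
It has $\beta$ elements. A vector block subtree $\bS$ is determined by a root $c\in\otimes\bT$ and a sequence of vector blocks through the formula
\[ \otimes\bS(j)=c\cat\bB_0\cat\cdots\cat\bB_{j-1}. \]
If $\bB$ is a vector block and $y\in\otimes\bT$, then $\bB\cat y$ is again a vector block.

\subsection{Visits}

Suppose that $D\subseteq\otimes\bT$ and a finite set $L\subseteq\nn$ are given. A \textit{visit} of $x\in\otimes\bT(n)$ is a level $l\in L$
such that $l<n$ and $x|l\in D$. We denote the number of visits of $x$ by $v(x)$.


\section{Local box norms}

We need the following numerical inequality. It is a consequence of a known inequality of Sur\'{a}nyi, but a direct proof is short.

\begin{lem} \label{l:num}
Let $b\geq2$ and $a_0,\dots,a_{b-1}\geq0$, and let $\ave_p$ denote the average over $p<b$. Then
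\[ b\,(\ave_p a_p)^b\leq (b-1)\,\ave_p a_p^b+\prod_{p<b}a_p. \]
\end{lem}
\begin{proof}
For $b=2$ this is an identity, so let $b\geq3$. By homogeneity we may assume that $\ave_pa_p=1$. Write $a_p=1+y_p$ and $s=\ave_py_p^2$.
Each number $(1+y_p)e^{-y_p}$ lies in $[0,1]$ and is at least $1-y_p^2$. Since $\sum_p y_p=0$, it follows that
\[ \prod_p a_p=\prod_p(1+y_p)e^{-y_p}\geq 1-bs. \]
Next, for every $a\geq0$ we have
\[ a^b-1-b(a-1)=(a-1)^2\sum_{j=0}^{b-2}(b-1-j)a^j\geq(b-1)(a-1)^2, \]
and so $\ave_pa_p^b\geq1+(b-1)s$. The right-hand side of the desired inequality is therefore at least $b+\big((b-1)^2-b\big)s\geq b$.
\end{proof}

Fix $n\in\nn$ and $H\subseteq\otimes\bT(n)$, and let $t\in\otimes\bT(m)$ with $m\leq n$. Choose words $y_i^p\in T_i(n-m)$, for
$1\leq i\leq d$ and $p<b_i$, uniformly and independently, and consider the event
\begin{equation} \label{e:box}
t\cat(y_1^{p_1},\dots,y_d^{p_d})\in H \quad\text{for all } p_1<b_1,\dots,p_d<b_d.
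\end{equation}
We denote its probability by $Z(t)$, and we set $h(t)=\dens(\{y\in\otimes\bT(n-m):t\cat y\in H\})$. Notice that $Z=h=\mathbf{1}_H$ on
$\otimes\bT(n)$. When $m<n$ we also define
\begin{enumerate}
\item[(i)] $Z^+(t)$ to be the average of $Z(t\cat a)$ over $a\in\otimes\bT(1)$, and
\item[(ii)] $\Lambda(t)$ to be the proportion of vector blocks $\bB$ of length $n-m$ with $t\cat\bB\subseteq H$.
\end{enumerate}

\begin{lem} \label{l:box}
For every $t\in\otimes\bT(m)$ with $m\leq n$ we have $h(t)^\beta\leq Z(t)\leq1$. If $m<n$, then $Z(t)\leq Z^+(t)$ and
\begin{equation} \label{e:key}
\beta Z(t)\leq(\beta-1)Z^+(t)+\Lambda(t).
\end{equation}
\end{lem}
\begin{proof}
Once the words $y_j^p$ with $j\neq i$ are fixed, the indicator of (\ref{e:box}) takes the form
\begin{equation} \label{e:prod}
\prod_{p<b_i}g(y_i^p)
\end{equation}
for a function $g:T_i(n-m)\to\{0,1\}$. Its conditional expectation is $(\ave g)^{b_i}$. By Jensen's inequality, $Z(t)$ is at least the
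$b_i$-th power of the analogous probability in which only one word is chosen in the $i$-th coordinate. Applying this for $i=1,\dots,d$ in
turn gives $Z(t)\geq h(t)^\beta$.

Now let $m<n$. We consider three distributions for the tuple $(y_i^p)_{p<b_i}$. In all three, the letters other than the first ones are
uniform and independent, and they are independent of the first letters. The first letters are chosen as follows.
\begin{enumerate}
\item[$\pi_i$:] the first letter of $y_i^p$ is $p$.
\item[$\mu_i$:] the first letters are uniform and independent.
\item[$\nu_i$:] the first letters are all equal to one uniformly chosen letter.
\end{enumerate}
For $\kappa_i\in\{\pi_i,\mu_i,\nu_i\}$ let $\Phi(\kappa_1,\dots,\kappa_d)$ be the probability of (\ref{e:box}) when the $d$ tuples are
independent and have the distributions $\kappa_1,\dots,\kappa_d$. Then
\[ \Phi(\pi_1,\dots,\pi_d)=\Lambda(t),\quad \Phi(\mu_1,\dots,\mu_d)=Z(t),\quad \Phi(\nu_1,\dots,\nu_d)=Z^+(t). \]
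Let $a_p$ be the average of $g$ over the words beginning with $p$. The expectations of (\ref{e:prod}) under $\pi_i$, $\mu_i$ and $\nu_i$ are,
respectively,
\[ \prod_pa_p\ \leq\ (\ave_pa_p)^{b_i}\ \leq\ \ave_pa_p^{b_i}. \]
Hence $\Phi$ does not decrease when $\pi_i$ is replaced by $\mu_i$, or $\mu_i$ by $\nu_i$, whatever the other arguments are. In particular,
every value of $\Phi$ is at most $Z^+(t)$, and so $Z(t)\leq Z^+(t)$.

Set $\Phi_i=\Phi(\pi_1,\dots,\pi_i,\mu_{i+1},\dots,\mu_d)$ for $0\leq i\leq d$. We apply Lemma \ref{l:num} to the numbers $a_p$ and average
over the other coordinates. For $1\leq i\leq d$ this gives
\[ b_i\Phi_{i-1}\leq(b_i-1)\,\Phi(\pi_1,\dots,\pi_{i-1},\nu_i,\mu_{i+1},\dots,\mu_d)+\Phi_i\leq(b_i-1)Z^+(t)+\Phi_i. \]
Equivalently, $Z^+(t)-\Phi_i\leq b_i\big(Z^+(t)-\Phi_{i-1}\big)$. Combining these $d$ inequalities we obtain
$Z^+(t)-\Lambda(t)\leq\beta\big(Z^+(t)-Z(t)\big)$, which is (\ref{e:key}).
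\end{proof}


\section{Proof of Theorem \ref{t:fin}}

Throughout this section $D$ is a subset of $\otimes\bT$ and $L$ is a subset of $\nn$ of cardinality $N\geq1$. Visits are counted with respect
to $D$ and $L$.

\subsection{Finding one block}

\begin{prop} \label{p:one}
Let $0<\delta\leq1$, and let $u\geq0$ and $w\geq1$ be integers with $w\geq5\beta^2\log(1/\delta)$. Let $H\subseteq\otimes\bT(n)$ be such that
$\dens(H)\geq\delta$ and $v(x)\geq u+w$ for every $x\in H$. Then there exist $m\in L$ with $m<n$, a set $H'\subseteq D\cap\otimes\bT(m)$ and
a vector block $\bB$ such that
\begin{enumerate}
\item[(a)] $H'\cat\bB\subseteq H$,
\item[(b)] $v(t)\geq u$ for every $t\in H'$, and
\item[(c)] $\dens(H')\geq w\delta^\beta/(4N)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h,Z,Z^+$ and $\Lambda$ be the functions associated with $H$ in \S 3, and let $x$ be uniformly distributed in $\otimes\bT(n)$. With respect
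to the filtration generated by $(x|m)_{m\leq n}$, the sequence $h(x|m)$ is a martingale and, by Lemma \ref{l:box}, the sequence $Z(x|m)$ is a
submartingale.

For $j\geq1$ let $\tau_j$ be the $j$-th visit of $x$, with $\tau_j=n$ if $v(x)<j$. These are stopping times, and
$\tau_{j+1}\geq\min\{\tau_j+1,n\}$. We set
\[ z_j=\ave\big[Z(x|\tau_j)\big] \quad\text{and}\quad q_j=\ave\big[\Lambda(x|\tau_j)\,;\ \tau_j<n\big]. \]
By optional stopping, Lemma \ref{l:box} and Jensen's inequality,
\begin{equation} \label{e:range}
\delta^\beta\leq\big(\ave[h(x|\tau_1)]\big)^\beta\leq z_1\leq z_2\leq\dots\leq1.
\end{equation}

Let $J=\{u+1,\dots,u+w\}$ and $j\in J$. If $\tau_j=n$, then $x\notin H$ and so $Z(x|\tau_j)=0$. Also, by optional stopping,
\[ \ave\big[Z^+(x|\tau_j)\,;\ \tau_j<n\big]=\ave\big[Z(x|(\tau_j+1))\,;\ \tau_j<n\big]\leq z_{j+1}. \]
Therefore (\ref{e:key}) yields
\begin{equation} \label{e:stopped}
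\beta z_j\leq(\beta-1)z_{j+1}+q_j.
\end{equation}
Call $j\in J$ \textit{bad} if $z_{j+1}>\big(1+\frac1{2\beta}\big)z_j$. Since
$\log\big(1+\frac1{2\beta}\big)\geq\frac1{2\beta+1}\geq\frac2{5\beta}$, it follows from (\ref{e:range}) that the number of bad indices is at most
$\frac52\beta^2\log(1/\delta)\leq w/2$. If $j\in J$ is not bad, then (\ref{e:stopped}) gives
\[ q_j\geq\Big(1-\frac{\beta-1}{2\beta}\Big)z_j\geq\frac{\delta^\beta}{2}. \]
Consequently $\sum_{j\in J}q_j\geq w\delta^\beta/4$.

For $m\in L$ with $m<n$ let $G_m=\{t\in D\cap\otimes\bT(m):v(t)\geq u\}$. The events $\{\tau_j=m\}$ with $j\in J$ are pairwise disjoint, and
each of them implies that $x|m\in G_m$. Hence
\[ \sum_{m\in L,\ m<n}\ave\big[\Lambda(x|m)\,;\ x|m\in G_m\big]\geq\sum_{j\in J}q_j\geq\frac{w\delta^\beta}{4}. \]
We fix $m$ for which the summand on the left is at least $w\delta^\beta/(4N)$. This summand is the average, over all vector blocks $\bB$ of
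length $n-m$, of the density of the set $\{t\in G_m:t\cat\bB\subseteq H\}$. We choose $\bB$ for which the density is at least the average,
and we let $H'$ be the corresponding set.
\end{proof}

\subsection{Finding several blocks}

\begin{prop} \label{p:many}
Let $k\geq1$ and $0<\gamma\leq1$, and assume that
\begin{equation} \label{e:N}
N\geq62\,\beta^{k+1}\gamma^{-1}\log(16/\gamma).
\end{equation}
Let $H\subseteq\otimes\bT(n)$ be such that $\dens(H)\geq\gamma$ and $v(x)\geq\gamma N$ for every $x\in H$. Then there is a vector block
subtree $\bS$ of height $k+1$ such that $\otimes\bS(k)\subseteq H$ and, for every $j<k$, the set $\otimes\bS(j)$ is contained in
$D\cap\otimes\bT(l)$ for some $l\in L$.
\end{prop}
\begin{proof}
Set $K=\log(16/\gamma)$ and notice that $K>1$. Define $K_0=K$ and $K_{s+1}=\beta K_s+(s+1)K$. Then
\[ K_s=\beta^sK\Big(1+\sum_{j=1}^sj\beta^{-j}\Big)\leq3\beta^sK. \]
For $s<k$ let
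\[ w_s=\Big\lceil\max\big\{2^{-s-2}\gamma N,\ 15\beta^{s+2}K\big\}\Big\rceil. \]
These integers satisfy
\begin{equation} \label{e:ws}
w_s\geq5\beta^2K_s \quad\text{and}\quad \frac{w_s}{4N}\geq2^{-s}e^{-K}\geq e^{-(s+1)K}.
\end{equation}
Moreover, by (\ref{e:N}),
\[ \sum_{s<k}w_s\leq\frac{\gamma N}2+30\beta^{k+1}K+k\leq\frac{\gamma N}2+31\beta^{k+1}K\leq\gamma N. \]

We construct sets $H_0=H,H_1,\dots,H_k$, each contained in one level of $\otimes\bT$, such that $\dens(H_s)\geq e^{-K_s}$ and
$v(x)\geq\sum_{s\leq r<k}w_r$ for every $x\in H_s$. These conditions hold for $s=0$. Given $H_s$ with $s<k$, we apply Proposition \ref{p:one}
with $\delta=e^{-K_s}$, $w=w_s$ and $u=\sum_{s<r<k}w_r$; this is allowed by (\ref{e:ws}). We obtain a set $H_{s+1}\subseteq D$, lying in a level
which belongs to $L$, and a vector block $\bB_{k-1-s}$ with $H_{s+1}\cat\bB_{k-1-s}\subseteq H_s$. The elements of $H_{s+1}$ have at least $u$
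visits and, by (\ref{e:ws}),
\[ \dens(H_{s+1})\geq e^{-(s+1)K}e^{-\beta K_s}=e^{-K_{s+1}}. \]

The set $H_k$ is nonempty, so we may pick $c\in H_k$. Then $c\cat\bB_0\cat\cdots\cat\bB_{j-1}\subseteq H_{k-j}$ for every $j\leq k$. The vector
block subtree determined by $c,\bB_0,\dots,\bB_{k-1}$ is as required.
\end{proof}

\subsection{The end of the proof}

Let $k,\ee,L$ and $D$ be as in Theorem \ref{t:fin}. Set $N=|L|$ and $\gamma=\ee/3$, and for $n\in L$ let
\[ H^{n}=\{x\in D\cap\otimes\bT(n):v(x)\geq\gamma N\}. \]
For any $x\in\otimes\bT(\max L)$, at most $\lceil\gamma N\rceil\leq2\gamma N$ levels $n\in L$ satisfy $x|n\in D\setminus H^n$. Averaging over
$x$ we get
\[ \sum_{n\in L}\dens(H^n)\geq\ee N-2\gamma N=\gamma N. \]
So $\dens(H^n)\geq\gamma$ for some $n\in L$. The assumption on $|L|$ is exactly (\ref{e:N}) with $k-1$ in place of $k$. Proposition \ref{p:many},
applied to $H^n$, gives the desired subtree of height $k$. This proves Theorem \ref{t:fin}. \qed


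\section{Proofs of Theorems \ref{t:main} and \ref{t:laver}}

\subsection{An extension lemma}

To treat both theorems at once, in this section we let $\bT=(T_i)_{i\in I}$, where $I$ is either a nonempty finite initial segment of
$\{1,2,\dots\}$ or the whole of it. Restriction and concatenation are defined as in \S 2. For $d\in I$, a \textit{$d$-block} of length $r$ is
a set $\prod_{i\in I}B_i\subseteq\otimes\bT(r)$ such that $B_i$ is a block over $b_i$ for $i\leq d$, and a singleton for $i>d$.

We call a pair $(D,L)$ \textit{large} if $D$ is a Borel subset of $\otimes\bT$, $L=\{l_0<l_1<\dots\}$ is infinite, and (\ref{e:large}) holds.
For a nonempty finite set $A\subseteq\otimes\bT(m)$ we define
\[ D_A=\{y\in\otimes\bT:A\cat y\subseteq D\} \quad\text{and}\quad L_A=\{l-m:l\in L,\ l\geq m\}. \]

\begin{lem} \label{l:ext}
Let $(D,L)$ be large, let $d\in I$ and set $\beta=b_1\cdots b_d$. Then there exist $C>0$ and infinitely many integers $N$ with the following
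property. For every $k\geq1$ with $C\beta^k\leq N$ there are $c\in\otimes\bT$ and $d$-blocks $\bB_0,\dots,\bB_{k-1}$ such that
\begin{enumerate}
\item[(a)] for every $j<k$ the set $c\cat\bB_0\cat\cdots\cat\bB_{j-1}$ is contained in $D$ and lies in one of the levels $l_0,\dots,l_{N-1}$, and
\item[(b)] if $A=c\cat\bB_0\cat\cdots\cat\bB_{k-1}$, then $(D_A,L_A)$ is large.
\end{enumerate}
\end{lem}
\begin{proof}
We divide the proof into three steps.

\medskip
\noindent\textit{Step 1: correlation with distant levels.}
Equip $X=\prod_{i\in I}\{0,\dots,b_i-1\}^\nn$ with the uniform product measure $\prob$, and set
\[ E_j=\{x\in X:x|l_j\in D\} \quad\text{and}\quad g_N=\frac1N\sum_{j<N}\mathbf{1}_{E_j}. \]
By (\ref{e:large}) and weak compactness, there are $\eta>0$, an infinite set $\mathcal{N}\subseteq\nn$ and $g:X\to[0,1]$ such that
$g_N\to g$ weakly in $L^2(X)$ along $\mathcal{N}$, and $\ave g\geq\eta$. We set
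\[ \gamma=\eta^2/5 \quad\text{and}\quad C=62\,\beta\gamma^{-1}\log(16/\gamma). \]
Since $\ave g^2\geq5\gamma$, all sufficiently large $N\in\mathcal{N}$ satisfy $\ave[g_Ng]\geq4\gamma$. We fix such an $N$, and an integer
$k\geq1$ with $C\beta^k\leq N$.

Let $G=\{g_N\geq\gamma\}$. We have $g_Ng\leq g\mathbf{1}_G+\gamma$, and so
\[ \lim_{M\in\mathcal{N}}\frac1M\sum_{j<M}\prob(E_j\cap G)=\ave[g\mathbf{1}_G]\geq3\gamma. \]
It follows that the set $Q=\{j\geq N:\prob(E_j\cap G)\geq2\gamma\}$ has positive upper density in $\nn$.

\medskip
\noindent\textit{Step 2: applying the finite result to sections.}
Let $m=l_N$ and $\bT'=(T_1,\dots,T_d)$. We split $x\in X$ into three independent parts $(x',s,y)$. Here $x'\in\otimes\bT'(m)$ consists of the
first $m$ letters of the coordinates $i\leq d$; next, $s$ consists of the first $m$ letters of the coordinates $i>d$; and $y\in X$ consists of
the remaining letters of all the coordinates. (If $|I|=d$, then $s$ is empty.) For $j\in Q$ put
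\begin{align*}
H_{j,s,y} &= \{x'\in\otimes\bT'(m):(x',s,y)\in E_j\cap G\},\\
D^s &= \bigcup_{n<m}\{t\in\otimes\bT'(n):(t,s|n)\in D\}.
\end{align*}
By the definition of $G$, every element of $H_{j,s,y}$ has at least $\gamma N$ visits with respect to $D^s$ and $\{l_0,\dots,l_{N-1}\}$. By the
definition of $Q$, the pairs $(s,y)$ with $\dens(H_{j,s,y})\geq\gamma$ form a set of measure at least $\gamma$. For each such pair,
Proposition \ref{p:many} provides a vector block subtree $\bS$ of $\bT'$ of height $k+1$ such that
\begin{enumerate}
\item[(i)] the first $k$ levels of $\otimes\bS$ are contained in $D^s$ and lie in levels from the set $\{l_0,\dots,l_{N-1}\}$, and
\item[(ii)] $\otimes\bS(k)\subseteq H_{j,s,y}$.
\end{enumerate}
Only finitely many vector block subtrees of $\bT'$ have their last level in $\otimes\bT'(m)$. Hence there are a single $\bS$, a constant
$\theta>0$ and a set $Q'\subseteq Q$ of positive upper density such that, for every $j\in Q'$, conditions (i) and (ii) hold on a Borel set
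of pairs $(s,y)$ of measure at least $\theta$.

\medskip
\noindent\textit{Step 3: fixing the remaining coordinates.}
Let $\Gamma$ be the set of all $s$ for which $\bS$ satisfies (i), and let $A(s)=\otimes\bS(k)\times\{s\}\subseteq\otimes\bT(m)$. Condition (ii)
implies that $y|(l_j-m)\in D_{A(s)}$. Thus
\[ \ave_s\big[\mathbf{1}_\Gamma(s)\,\dens_{l_j-m}(D_{A(s)})\big]\geq\theta \quad\text{for every } j\in Q'. \]
By Fatou's lemma for uniformly bounded functions,
\[ \ave_s\Big[\mathbf{1}_\Gamma(s)\limsup_{M\to\infty}\frac1M\sum_{N\leq j<M}\dens_{l_j-m}(D_{A(s)})\Big]>0. \]
So there is $s\in\Gamma$ for which $(D_{A(s)},L_{A(s)})$ is large. We cut $s$ at the levels of $\bS$ and adjoin the pieces, as the coordinates
$i>d$, to the root and the vector blocks of $\bS$. This produces $c$ and $d$-blocks $\bB_0,\dots,\bB_{k-1}$ with
$c\cat\bB_0\cat\cdots\cat\bB_{k-1}=A(s)$. Part (b) holds by the choice of $s$, and part (a) follows from (i).
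\end{proof}

\subsection{Iteration}

Start with a large pair $(D^0,L^0)=(D,L)$. At stage $r=1,2,\dots$ we apply Lemma \ref{l:ext} to $(D^{r-1},L^{r-1})$, with parameters
$d_r,N_r,k_r$ which will be specified below. We obtain a node $c_r$ and $d_r$-blocks $\bB_{r,0},\dots,\bB_{r,k_r-1}$. Let $A_r$ be their
concatenation, and continue with the large pair
\[ (D^r,L^r)=\big((D^{r-1})_{A_r},(L^{r-1})_{A_r}\big). \]
Observe that $D^r=D_{A_1\cat\cdots\cat A_r}$, and similarly for $L^r$. By part (a) of the lemma, for every $r\geq1$ and $j<k_r$ the set
\begin{equation} \label{e:levels}
A_1\cat\cdots\cat A_{r-1}\cat c_r\cat\bB_{r,0}\cat\cdots\cat\bB_{r,j-1}
\end{equation}
is contained in $D$ and lies in a level belonging to $L$.

Now replace the last block $\bB_{r,k_r-1}$ of each stage by $\bB_{r,k_r-1}\cat c_{r+1}$, which is again a $d_r$-block, and list all the blocks
in order as $\bB_0,\bB_1,\dots$. The sets (\ref{e:levels}) are then exactly the sets
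\begin{equation} \label{e:final}
c_1\cat\bB_0\cat\cdots\cat\bB_{j-1} \qquad (j\in\nn).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $I=\{1,\dots,d\}$ and $d_r=d$ for every $r$. The sets (\ref{e:final}) are the levels of $\otimes\bS$ for an infinite vector block subtree
$\bS$ with $\otimes\bS\subseteq D$ and $L(\bS)\subseteq L$. It remains to choose $N_r$ and $k_r$.

At stage $r$ let $C_r$ be the constant given by Lemma \ref{l:ext}, and let $e_r$ be the number of elements of $L$ smaller than the level of
$A_1\cat\cdots\cat A_{r-1}$, with $e_1=0$. Both are determined before $N_r$ is chosen. Since $\omega$ tends to infinity, we can choose
$N_r\geq r$, among the integers supplied by the lemma, so large that $k_r=\lfloor\log_\beta(N_r/C_r)\rfloor$ is positive and
\[ k_r\geq\log_\beta(N_r+e_r)-\omega(N_r+e_r). \]
The $k_r$ levels produced at stage $r$ are among the first $N_r+e_r$ elements of $L$. So the inequality in (\ref{e:rate}) holds for
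$N=N_r+e_r$ and every $r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:laver}]
Take $I=\{1,2,\dots\}$, and choose an infinite set $L$ on which $\dens_n(D)$ is bounded away from zero. We run the iteration with $d_r=r$,
$k_r=1$ and $N_r$ sufficiently large. Then $\bB_j$ is a $(j+1)$-block for every $j\in\nn$. Let $S_i(j)$ be the $i$-th factor of the set
(\ref{e:final}). The $i$-th factor of $\bB_j$ is a singleton for $j<i-1$ and a block for $j\geq i-1$. This gives (a) and (b), and (c) holds
because the sets (\ref{e:final}) are contained in $D$.
\end{proof}


\section{Lower bounds}

We return to a finite tuple $\bT=(T_1,\dots,T_d)$, and we set $\alpha=\log2+\sum_{i=1}^db_i\log b_i$.

\subsection{Random sets}

\begin{lem} \label{l:random}
For each of the following properties there is a set $D\subseteq\otimes\bT$ which has that property and has density at least $1/2$ on every level.
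\begin{enumerate}
\item[(a)] If $\bS$ is a vector block subtree, $j\geq1$ and $\otimes\bS(j)\subseteq D\cap\otimes\bT(n)$, then $\beta^j\leq3\alpha n$.
\item[(b)] (Here $d\geq2$.) If $\bS$ is a vector strong subtree, $j\geq1$ and $\otimes\bS(j)\subseteq D\cap\otimes\bT(n)$, then
$\lambda^j\leq3n\log\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
We put the root in $D$ and treat each level $n\geq1$ separately. Let $R$ be a uniformly random subset of $\otimes\bT(n)$ of cardinality
$\lceil\beta^n/2\rceil\leq\frac23\beta^n$. A given set of cardinality $\beta^j$ is contained in $R$ with probability at most
$(2/3)^{\beta^j}\leq\exp(-\beta^j/3)$.

(a) Let $j$ be the least positive integer with $\beta^j>3\alpha n$. If $\bS$ is a vector block subtree with
$\otimes\bS(j)\subseteq\otimes\bT(n)$, then $\otimes\bS(j)$ is determined by the positions at which the blocks begin, together with at most
$b_i$ letters for each coordinate $i$ and each position less than $n$. So there are at most $2^n\prod_ib_i^{b_in}=e^{\alpha n}$ such sets.
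Since $\alpha n<\beta^j/3$, some choice of $R$ contains none of them, and we take this $R$ as the $n$-th level of $D$. Larger values of $j$ are
excluded as well: if $j'>j$, then the part of $\bS$ above an element of $\otimes\bS(j'-j)$ is a vector block subtree whose $j$-th level is
contained in $\otimes\bS(j')$.

(b) Let $b=\max_ib_i$, and let $j$ be the least positive integer with $\lambda^j>3n\log\beta$. For vector strong subtrees, the number of
possible sets $\otimes\bS(j)\subseteq\otimes\bT(n)$ is at most $\prod_ib_i^{nb_i^j}\leq\exp(nb^j\log\beta)$. Since $nb^j\log\beta<\beta^j/3$,
we conclude as in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
If $|L(\bS)\cap[0,N)|=j+1$, then $\otimes\bS(j)$ lies in a level below $N$. So parts (a) and (b) follow from Lemma \ref{l:random}.

For part (c) choose $0<N_1<N_2<\dots$ with $f(N_{r+1})>N_r$, and a sequence $(m_r)_{r\geq1}$ with $m_r<N_r$ which takes every value in $\nn$
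infinitely often. Let $D$ contain all the levels below $N_1$. For $N_r\leq n<N_{r+1}$ let $D\cap\otimes\bT(n)$ consist of the tuples whose first
coordinate has a nonzero letter at position $m_r$. Every level has density at least $1/2$.

Suppose that $\bS$ is an infinite vector strong subtree with $\otimes\bS\subseteq D$, and that $m_r=\min L(\bS)$. Every level of $S_1$ above the
root contains a word with the letter $0$ at position $m_r$. Hence $L(\bS)$ misses $[N_r,N_{r+1})$, and
$|L(\bS)\cap[0,N_{r+1})|\leq N_r<f(N_{r+1})$. This happens for infinitely many $r$.
\end{proof}

\subsection{Proof of Corollary \ref{c:numbers}}

The upper bounds follow from Theorem \ref{t:fin} and the definitions. The lower bounds follow by combining (\ref{e:low1}) and (\ref{e:low2})
below. When $d=1$ we have $\lambda=1$, and (\ref{e:low2}) alone gives the lower bound for $\udhl$.

\subsection*{Step 1: the exponential terms}

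We show that
\begin{equation} \label{e:low1}
\bdhl(b_1,\dots,b_d|k,\ee)>\frac{\beta^{k-1}}{12\alpha\ee}, \qquad \udhl(b_1,\dots,b_d|k,\ee)>\frac{\lambda^{k-1}}{12\ee\log\beta},
\end{equation}
where $d\geq2$ in the second inequality.

Let $D$ be as in Lemma \ref{l:random}(a), and let $M=\lceil\beta^{k-1}/(3\alpha)\rceil$. The first $M$ levels of $D$ do not contain the level
product of a vector block subtree of height $k$. Put $q=\max\{1,\lceil1/(2\ee)\rceil-1\}$, so that $q\geq1/(4\ee)$. If $r$ is large enough,
then $\otimes\bT(r)$ can be partitioned into sets $P_0,\dots,P_{q-1}$ of density at least $2\ee$. Define
\[ D^*=\bigcup_{h<q}\ \bigcup_{n<M}P_h\cat\big(\!\otimes\!\bT(hM)\big)\cat\big(D\cap\otimes\bT(n)\big). \]
This set has density at least $\ee$ on $qM$ levels. Suppose that $\otimes\bS\subseteq D^*$ for a vector block subtree $\bS$ of height $k$.
The root of $\bS$ extends an element of some $P_h$, and so all the levels of $\bS$ lie in $[r+hM,r+(h+1)M)$. Deleting the first $r+hM$
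letters, which are common to all elements of $\otimes\bS$, we obtain a vector block subtree of height $k$ whose level product lies in the
first $M$ levels of $D$. This is a contradiction, and the first inequality follows. The second is proved in the same way, using
Lemma \ref{l:random}(b).

\subsection*{Step 2: the logarithmic term}

Let $b=b_1$. We show that
\begin{equation} \label{e:low2}
\udhl(b_1,\dots,b_d|k,\ee)\geq\frac{(k-1)\log_b(1/\ee)}{2b\ee}.
\end{equation}
For the coloring problem on the dyadic tree, a bound of this order is proved in \cite[Theorem 2]{PST}. The construction below is an explicit
variant of the ``random split" used there.

If $\ee>1/b$, then (\ref{e:low2}) follows from the trivial lower bound $k$. Assume that $\ee\leq1/b$ and set
$w=\lfloor\log_b(1/\ee)\rfloor\geq1$. It is enough to construct a subset of $T_1$ which has density $b^{-w}$ on $(k-1)wb^w$ levels and
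contains no strong subtree of height $k$. Indeed, we may then take its preimage in $\otimes\bT$, and we have $b^{-w}\geq\ee$,
$w\geq\frac12\log_b(1/\ee)$ and $b^w>1/(b\ee)$.

Identify the words $\sigma$ of length $w$ with the integers in $[0,b^w)$, and set $l(h,\sigma)=w+hb^w+\sigma$ for $0\leq h<w$. For an infinite
branch $x$ of $T_1$ define words $\sigma_0(x),\dots,\sigma_{w-1}(x)$ as follows. Let $\sigma_0(x)=x|w$. To get $\sigma_{h+1}(x)$, replace the
letter of $\sigma_h(x)$ at position $h$ by the letter of $x$ at position $l(h,\sigma_h(x))$. By induction on $h$, the word $\sigma_h(x)$ depends
only on $x|(w+hb^w)$, and it is uniformly distributed when $x$ is. Therefore the set
\[ F=\{x|l(h,\sigma_h(x)):x\text{ is a branch of } T_1 \text{ and } h<w\} \]
has density $b^{-w}$ on each of the $wb^w$ levels $l(h,\sigma)$.

Suppose that $t\in F$ lies in level $l(h,\sigma)$, and that $s_0,s_1\in F$ extend $t\cat0$ and $t\cat1$, respectively, and lie in a common level
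$l(h',\sigma')$. A branch meets $F$ only once for each value of $h$, so $h'>h$. Then the letter of $\sigma'$ at position $h$ must be both $0$ and
$1$, which is absurd. Thus $F$ contains no strong subtree of height $2$.

Finally, consider the union of the sets $T_1\big(r(w+wb^w)\big)\cat F$ for $0\leq r<k-1$. These sets occupy disjoint intervals of levels.
A strong subtree of height $k$ in their union would have two levels in one of them, and this would give a strong subtree of height $2$ in $F$.
This proves (\ref{e:low2}) and completes the proof of Corollary \ref{c:numbers}. \qed


\section{Comments}

\subsection{Colorings}

Theorem \ref{t:fin} requires only an average density. Hence, for every $r$-coloring of at least $186\,\beta^kr\log(48r)$ levels of
$\otimes\bT$ there is a vector block subtree of height $k$ with monochromatic level product. This is an exponential bound for the finite
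Halpern--L\"{a}uchli Theorem on homogeneous trees. For earlier, primitive recursive, bounds see \cite{DK,So}.

\subsection{Infinitely many trees}

The trees in Theorem \ref{t:laver} cannot all be required to be strong. Let each $T_i$ be dyadic, and let $D$ consist of those
$(t_i)\in\prod_iT_i(n)$ such that, at every position less than $n$, both letters occur among the words $t_i$. Every level of $D$ has measure
$1$. However, if all the $S_i$ are strong and have their roots in level $m$, then $\prod_iS_i(1)$ contains a sequence all of whose terms have
the letter $0$ at position $m$.

\subsection{Open problems}

Three gaps remain. The main one concerns arbitrary strong subtrees. For $d\geq2$ and fixed $\ee\leq1/2$ we have shown that $\udhl$ lies between
constant multiples of $\lambda^k$ and $\beta^k$. For two dyadic trees these are $2^k$ and $4^k$. We expect that $\lambda$ is the correct base,
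as it is for $d=1$ by \cite{PST}, but we have not been able to prove this. By Corollary \ref{c:numbers}, any improvement of the base $\beta$
must use subtrees which are not block subtrees.

Secondly, the bounds for $\bdhl$ match in $k$ and in $\ee$ separately, but when both parameters vary they can differ by a factor of order
$\log(1/\ee)$. Finally, we do not know whether $\omega(N)$ in Theorem \ref{t:main} can be replaced by a constant depending on $D$ and $L$.


\end{document}
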